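\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\tr}{\mathsf{tr}}

\title{A Short Proof of the Completeness of Learning Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berardi and de'Liguoro proved that a solution which is correct in all models of a layered knowledge structure has an interactive realizer, and that it can be learned in a finite state of knowledge. We give a short proof of this result for arbitrary ordinal levels. The realizer is a four-line program. The learning process terminates by one application of Zorn's lemma, to the states that survive along an infinite run. No model has to be constructed: the existence of models and of their finite sound approximations follows as a consequence.
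\end{abstract}

\maketitle

\section*{Introduction}

A classical proof of an existential statement may define its witness from information that no algorithm can obtain. Since Coquand's work \cite{Coq95} it has been understood that such a proof still describes a learner, who guesses the missing information and revises her guesses when the witness fails.

Berardi and de'Liguoro \cite{BdL14} made this idea into an abstract theory. A candidate witness $\alpha(X)$ for a property $P$ depends continuously on a state of knowledge $X$. States of perfect knowledge are called models, and a realizer is a continuous strategy that proposes further knowledge. Their main result has two parts. The first is the completeness theorem \cite[Theorem 4.8]{BdL14}: $\alpha$ succeeds in all models if and only if there is a realizer such that $\alpha$ succeeds in every sound state where the realizer has nothing to propose. Moreover the realizer can be taken recursive in $\alpha$ and $P$. The second part \cite[Theorems 4.7 and 5.6]{BdL14} says that such a state can be taken finite, that it can be chosen to approximate a given model, and, when there are two levels of knowledge, that one is reached by following the realizer.

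We prove both parts from the definitions. For the first, the original proof defines an operator which need not be a realizer and then repairs it by a retraction. This takes four preparatory lemmas, on clopen sets and on the retraction \cite[Lemmas 2.3, 3.3, 4.3, 4.4]{BdL14}. We keep the underlying search, which is theirs, and write it as a single program. Once the program is seen to halt, all the required properties can be read off its text, and no lemma is needed.

The new argument is in the second part. In \cite{BdL14} a model is built by transfinite recursion and cut down to a finite state by transfinite induction, and five more lemmas analyse a two-level algorithm with time stamps. We replace these by one observation. Call a state \emph{persistent} if some infinite run of the learner starts there and never erases any of it. An infinite run would provide a persistent state, every persistent state is properly contained in another, and persistence is preserved by unions of chains. By Zorn's lemma there is no infinite run. The number of levels plays no role.

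\medskip
After a small example in \S\ref{sec:example}, we recall the definitions in \S\ref{sec:states}. We prove completeness in \S\ref{sec:complete}, and termination with its consequences in \S\ref{sec:zeros}. None of the proofs depends on the examples.

\subsection*{Related works}

The theory of knowledge spaces first appeared in \cite{BdL12}, the conference version of \cite{BdL14}; we know of no other proof of its completeness theorem. The monotonic case underlies the realizability interpretation of Aschieri and Berardi \cite{AB10}.

Our learning step adds an answer and erases all answers of higher level. This rule goes back to the $\varepsilon$-substitution method \cite{Ack40}, for which Mints \cite{Min96} proved strong termination. It was axiomatized by Avigad's update procedures \cite{Avi02}. Aschieri \cite{Asc11} extended these to transfinitely many levels, with deterministic learning, and gave iterative and bar recursive solutions.

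The work closest to \S\ref{sec:zeros} is \cite{BdL13}, where Berardi and de'Liguoro prove termination of this rule for non-deterministic realizers with $\omega$ levels. They show that the diverging states form a closed set, prolong an infinite run through limit stages to length $\omega_1$, and prove by induction on levels that such a run must become stationary. The idea that divergence passes to limits comes from there. Persistent states make the transfinite runs and the induction on levels unnecessary, because they are compared by plain inclusion. Our use of Zorn's lemma follows the pattern of Raoult's open induction \cite{Rao88}, and looking at a step of least level is a form of Dekker's method of non-deficiency stages \cite{Dek54}.

\section{Learning a repeated value}\label{sec:example}

The following example is usually attributed to Stolzenberg. Given $f:\N\to\{0,1\}$, we want $i<j$ with $f(i)=f(j)$. Classically, either $f$ vanishes after some $n$, and then $(n+1,n+2)$ will do, or there is a $1$ after every position, and then two of these will do.

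A learner cannot tell which case holds. She supposes that $f$ vanishes after $0$ and tries $(1,2)$. If this fails, she has discovered some $m>0$ with $f(m)=1$. She records this fact, withdraws her hypothesis, and supposes instead that $f$ vanishes after $m$. If $(m+1,m+2)$ fails as well, she has a second $1$ and is done.

Facts, once recorded, are never withdrawn, whereas hypotheses may be. So just after recording a fact the learner holds nothing that she can later lose. Our termination proof concentrates on such moments.

\section{Layered states of knowledge}\label{sec:states}

The definitions in this section and the next are those of \cite{BdL14}.

\begin{definition}[States and their Topology]
Let $\A$ be a non-empty countable set of \emph{answers}, with an equivalence relation $\sim$ whose classes $[x]$ are called \emph{questions}. A \emph{state} is a subset of $\A$ containing at most one answer to each question. The set $\St$ of states has the topology generated by the sets $\{X\mid x\in X\}$ and $\{X\mid X\cap[x]=\emptyset\}$, for $x\in\A$.
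\end{definition}

All our continuous maps on $\St$ take values in discrete spaces. Thus $g$ is continuous exactly when each state $X$ has finitely many questions $q_1,\dots,q_k$ such that
\begin{equation}\label{eq:cont}
Y\cap q_j=X\cap q_j\ \text{ for all } j\le k
\quad\Longrightarrow\quad g(Y)=g(X).
\end{equation}
For instance, $X\mapsto X\cap[x]$ is continuous. In \S\ref{sec:zeros} we shall use the following standard consequence (compare \cite[Lemma 5.2]{BdL14}).

\begin{lemma}\label{lem:chain}
The union $U$ of a non-empty chain of states under inclusion is a state. If $g$ is continuous, then $g(Y)=g(U)$ for all sufficiently large $Y$ in the chain.
\end{lemma}

\begin{proof}
Any finitely many answers in $U$ lie in one member of the chain, so $U$ is a state. Take $q_1,\dots,q_k$ as in \eqref{eq:cont} for $U$. Every sufficiently large $Y$ contains the finite set $U\cap(q_1\cup\dots\cup q_k)$. Since $Y\subseteq U$, it then agrees with $U$ on each $q_j$.
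\end{proof}

\begin{definition}[Layered Knowledge Structures]
A \emph{layered knowledge structure} $(\A,\sim,\lev,\tr)$ has in addition a map $\lev$ from $\A$ to the countable ordinals, constant on each question, and a map $\tr:\A\times\St\to\{\mathsf{true},\mathsf{false}\}$. Each $\tr(x,\cdot)$ is required to be continuous and to satisfy
\[
\tr(x,X)=\tr\bigl(x,\{y\in X\mid \lev(y)<\lev(x)\}\bigr).
\]
We say that $x$ is \emph{true} or \emph{false in} $X$ according to the value of $\tr(x,X)$.
\end{definition}

We fix such a structure, together with an enumeration $x_0,x_1,\dots$ of $\A$.

\begin{definition}[Sound States and Models]
An answer $x$ is \emph{new} for a state $X$ if $X\cap[x]=\emptyset$ and $x$ is true in $X$. The state $X$ is \emph{sound} if all its members are true in $X$, \emph{complete} if no answer is new for $X$, and a \emph{model} if it is both sound and complete.
\end{definition}

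\begin{example}\label{ex:structure}
For the problem of \S\ref{sec:example} take, for each $n$, a question $q_n=\{a_{n,m}\mid m>n\}$ of level $0$, where $a_{n,m}$ is true if and only if $f(m)=1$. Take also a single question $\{b_n\mid n\in\N\}$ of level $1$, where $b_n$ is true in $X$ if and only if $X\cap q_n=\emptyset$. Thus $b_n$ is the hypothesis that $f$ vanishes after $n$.
\end{example}

\section{Completeness of interactive realizability}\label{sec:complete}

\begin{definition}[Realizers and Zeros]
A \emph{realizer} is a continuous map $r$ from $\St$ to the finite subsets of $\A$ such that, for all $X$, every member of $r(X)$ is new for $X$. A \emph{zero} of $r$ is a state $X$ with $r(X)=\emptyset$.
\end{definition}

\begin{definition}[Validity and Realizability]
Let $C$ be a countable set, $P\subseteq C$, and $\alpha:\St\to C$ continuous. We write
\begin{enumerate}
\item $\models\alpha:P$ if $\alpha(X)\in P$ for every model $X$;
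\item $r\vdash\alpha:P$ if $r$ is a realizer and $\alpha(X)\in P$ for every sound zero $X$ of $r$;
\item $\vdash\alpha:P$ if $r\vdash\alpha:P$ for some $r$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:realizer}
In Example \ref{ex:structure} let $P=\{(i,j)\mid i<j,\ f(i)=f(j)\}$. Put $\alpha(X)=(n+1,n+2)$ if $b_n\in X$. If $X$ contains no $b_n$, put $\alpha(X)=(m,k)$ when $a_{0,m},a_{m,k}\in X$, and $\alpha(X)=(0,0)$ when there are no such $m,k$. The classical argument of \S\ref{sec:example} shows that $\models\alpha:P$.

The learner described there is the following realizer $r$. If $\alpha(X)\in P$ then $r(X)=\emptyset$. Otherwise $r(X)$ consists of the new answers in $\{a_{n,n+1},a_{n,n+2}\}$ if $b_n\in X$, and of the new answers in $\{b_0\}\cup\{b_m\mid a_{0,m}\in X\}$ if $X$ contains no $b_n$.
\end{example}

Recursiveness is understood over the fixed structure, as it is in the original proof: a program may enumerate $\A$, and may read its argument $X$ through the primitives $X\cap[x]$ and $\tr(x,X)$. When the structure is computable, this is ordinary computability with queries to $X$.

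\begin{theorem}[Completeness]\label{thm:complete}
Let $\alpha:\St\to C$ be continuous and $P\subseteq C$.
\begin{enumerate}
\item $\vdash\alpha:P$ if and only if $\models\alpha:P$.
\item If $\models\alpha:P$, then $r\vdash\alpha:P$ for some $r$ recursive in $\alpha$ and $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
No answer is new for a model, so a model is a sound zero of every realizer. Hence $\vdash\alpha:P$ implies $\models\alpha:P$.

Conversely, assume $\models\alpha:P$, and compute $r(X)$ from $\alpha$ and $P$ as follows.
\begin{tabbing}
\qquad\=1.\quad\=if $\alpha(X)\in P$, return $\emptyset$\\
\>2.\>for \=$i=0,1,2,\dots$\\
\>3.\>\>if $x_i$ is new for $X$, return $\{x_i\}$\\
\>4.\>\>if $x_i\in X$ and $x_i$ is false in $X$, return $\emptyset$
\end{tabbing}
The program returns on every state $X$: if it enters the loop then $X$ is not a model, so some $x_i$ passes the test in line 3 or in line 4. By then it has inspected $X$ only through finitely many continuous maps, among $\alpha$, $(\cdot)\cap[x_j]$ and $\tr(x_j,\cdot)$. These are constant on a common neighbourhood of $X$, and hence so is $r$. Thus $r$ is continuous, and it is a realizer because it outputs only new answers.

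On a sound state the test in line 4 never succeeds. So on a sound zero $X$ the program returns at line 1, which means that $\alpha(X)\in P$.
\end{proof}

\section{Reaching finite sound zeros of realizers}\label{sec:zeros}

Let $r$ be any realizer. The learner adopts one of the answers that $r$ proposes, and forgets everything of higher level.

\begin{definition}[Runs]
For $X\subseteq\A$ and $y\in\A$ put
\[
X\oplus y=\{x\in X\mid \lev(x)\le\lev(y)\}\cup\{y\}.
\]
A \emph{run} of $r$ is a finite or infinite sequence of states $X_0,X_1,\dots$ in which each step has the form $X_{n+1}=X_n\oplus y_n$, for a chosen $y_n\in r(X_n)$.
\end{definition}

The map $X\mapsto X\oplus y$ is monotone and commutes with non-empty unions. If $y$ is new for a state $X$, then $X\oplus y$ is a state, which is finite if $X$ is. It is also sound if $X$ is. Indeed $X$ and $X\oplus y$ coincide below level $\lev(y)$, so every answer of level at most $\lev(y)$ has the same truth value in both.

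\begin{example}
Let $f(1)=f(3)=1$ and $f(2)=0$. The realizer of Example \ref{ex:realizer} has the run
\[
\emptyset,\quad\{b_0\},\quad\{a_{0,1}\},\quad\{a_{0,1},b_1\},\quad\{a_{0,1},a_{1,3}\},
\]
which ends in a sound zero where $\alpha$ takes the value $(1,3)\in P$.
\end{example}

\begin{theorem}[Termination]\label{thm:term}
A realizer has no infinite run.
\end{theorem}

\begin{proof}
Suppose that $r$ has one. Call a state $X$ \emph{persistent} if there is an infinite run starting at $X$ all of whose states contain $X$. The two claims below contradict Zorn's lemma.

\smallskip
\emph{Claim 1. Persistent states exist, and none of them is maximal among the persistent states.}

In any infinite run, choose $n$ with $\lev(y_n)$ least. The answers in $X_{n+1}$ have level at most $\lev(y_n)$, so no later step erases any of them. Hence $X_{n+1}$ is persistent. If the run witnesses the persistence of $X_0$, then $X_0\subseteq X_{n+1}$, and the inclusion is proper because $y_n\notin X_n\supseteq X_0$.

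\smallskip
\emph{Claim 2. The union of a non-empty chain $\K$ of persistent states is persistent.}

For each $X\in\K$ fix a witnessing run, and write $X_n$ for its $n$-th state. We construct cofinal subchains $\K=\K_0\supseteq\K_1\supseteq\cdots$ such that the runs of all $X\in\K_n$ begin by adding the same answers $y_0,\dots,y_{n-1}$.

Given $\K_n$, the state $X_n=X\oplus y_0\oplus\dots\oplus y_{n-1}$ is monotone in $X\in\K_n$. By Lemma \ref{lem:chain}, the union $U_n=\bigcup_{X\in\K_n}X_n$ is a state, and $r(X_n)=r(U_n)$ for all sufficiently large $X\in\K_n$. Since $r(U_n)$ is finite, some $y_n\in r(U_n)$ is the next answer added for cofinally many $X\in\K_n$. Let these $X$ form $\K_{n+1}$.

By cofinality,
\[
U_{n+1}=\bigcup_{X\in\K_{n+1}}(X_n\oplus y_n)=U_n\oplus y_n
\qquad\text{and}\qquad
U_n\supseteq\bigcup\K_n=\bigcup\K=U_0.
\]
So $U_0,U_1,\dots$ is an infinite run witnessing the persistence of $\bigcup\K$.
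\end{proof}

The remaining assertions follow by combining the two theorems.

\begin{theorem}[Finite Zeros and Models]\label{thm:finite}
Let $r$ be a realizer.
\begin{enumerate}
\item Every maximal run of $r$ from a finite sound state, such as $\emptyset$, ends in a finite sound zero of $r$.
\item A model exists.
\item Let $M$ be a sound zero of $r$, for instance a model. For every finite $s\subseteq M$ and every continuous $\alpha:\St\to C$, there is a finite sound zero $t$ of $r$ with $s\subseteq t\subseteq M$ and $\alpha(t)=\alpha(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The run is finite by Theorem \ref{thm:term}, and its steps preserve finiteness and soundness. Its last state is a zero, since otherwise the run could be extended.

(2) Otherwise $\models\alpha:\emptyset$ holds vacuously for a constant $\alpha$. Theorem \ref{thm:complete} then gives a realizer with no sound zero, contradicting (1).

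(3) If $M=\emptyset$, take $t=\emptyset$. Otherwise restrict the structure to the set of answers $M$. Its states are the subsets of $M$, soundness keeps its meaning, and continuous maps restrict to continuous maps by \eqref{eq:cont}.

No $Y\subsetneq M$ is a model of the restricted structure. Indeed, take $x\in M\setminus Y$ of least level. Then $Y$ and $M$ coincide below $\lev(x)$, so $x$ is true in $Y$, and hence new for $Y$. Therefore $\models\beta:\{\beta(M)\}$ holds in the restricted structure, where $\beta$ is the continuous map
\[
\beta(X)=\bigl(\alpha(X),\,r(X),\,X\cap s\bigr).
\]
Theorem \ref{thm:complete} and (1), applied to that structure, give a finite sound $t\subseteq M$ with $\beta(t)=\beta(M)$.
\end{proof}

In particular, suppose that $\models\alpha:P$, and run the realizer of Theorem \ref{thm:complete} from any finite sound state. The run stops at a finite sound state $t$ with $\alpha(t)\in P$. It is recursive in $\alpha$, $P$ and the relation $\lev(x)\le\lev(y)$, so it is an algorithm whenever these data and the structure are computable.

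\section{Concluding remarks and further work}

We have reversed the order of the original development, deriving models from the termination of learning. In the termination proof the levels enter at one point only, when we choose a step of least level.

That proof also applies to the parallel steps of \cite{BdL13}, which add a non-empty state $s\subseteq r(X)$ whose members share a level. One replaces $y_n$ by such a set, and notes in Claim 2 that $r(U_n)$ has finitely many subsets. This gives the main theorem of \cite{BdL13} for arbitrary ordinal levels.

Our learning step is simpler than that of the two-level algorithm in \cite[\S5]{BdL14}, but it may erase more hypotheses. We make no claim about that particular algorithm, or about their relative efficiency. Finally, our argument is classical and gives no bound on the length of runs. It would be interesting to extract its computational content, and to compare the result with the bar recursive solution in \cite{Asc11}.

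\begin{thebibliography}{99}

\bibitem{Ack40} W.~Ackermann. Zur Widerspruchsfreiheit der Zahlentheorie. \emph{Mathematische Annalen} 117:162--194, 1940.

\bibitem{Asc11} F.~Aschieri. Transfinite update procedures for predicative systems of analysis. In \emph{CSL 2011}, LIPIcs 12, pages 20--34, 2011.

\bibitem{AB10} F.~Aschieri and S.~Berardi. Interactive learning-based realizability for Heyting Arithmetic with $\mathsf{EM}_1$. \emph{Logical Methods in Computer Science} 6(3), 2010. arXiv:1007.1785.

\bibitem{Avi02} J.~Avigad. Update procedures and the 1-consistency of arithmetic. \emph{Mathematical Logic Quarterly} 48:3--13, 2002.

\bibitem{BdL12} S.~Berardi and U.~de'Liguoro. Knowledge spaces and the completeness of learning strategies. In \emph{CSL 2012}, LIPIcs 16, pages 77--91, 2012.

\bibitem{BdL13} S.~Berardi and U.~de'Liguoro. Non-monotonic pre-fixed points and learning. In \emph{FICS 2013}, EPTCS 126, pages 1--10, 2013. arXiv:1309.0890.

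\bibitem{BdL14} S.~Berardi and U.~de'Liguoro. Knowledge spaces and the completeness of learning strategies. \emph{Logical Methods in Computer Science} 10(1:9):1--23, 2014. arXiv:1401.0885.

\bibitem{Coq95} T.~Coquand. A semantics of evidence for classical arithmetic. \emph{Journal of Symbolic Logic} 60:325--337, 1995.

\bibitem{Dek54} J.~C.~E.~Dekker. A theorem on hypersimple sets. \emph{Proceedings of the American Mathematical Society} 5:791--796, 1954.

\bibitem{Min96} G.~Mints. Strong termination for the epsilon substitution method. \emph{Journal of Symbolic Logic} 61:1193--1205, 1996.

\bibitem{Rao88} J.-C.~Raoult. Proving open properties by induction. \emph{Information Processing Letters} 29:19--23, 1988.

\end{thebibliography}

\end{document}
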